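\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Log canonical rings and extension of forms]
{Log canonical rings in Kodaira dimension two\\ and extension of pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a direct proof of finite generation for projective log canonical
pairs of Kodaira dimension two, using neither a canonical bundle formula
nor the nonvanishing and abundance theorems.
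\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the following theorem.

\begin{thm}[Main Theorem]\label{main}
If $(X,\Delta)$ is a projective log canonical pair with rational boundary
and $\kappa(X,K_X+\Delta)=2$, then the $\C$-algebra
$$
R(X,\Delta)=\bigoplus_{m\geq 0}H^0(X,\cO_X(\lfloor m(K_X+\Delta)\rfloor))
$$
is finitely generated.
\end{thm}

The plt case is due to Fujino and Liu \cite{FL}, and the general statement
is the main result of \cite{Liu}. Liu descends $K_X+\Delta$ to a surface,
classifies the boundary curves on which it is numerically trivial, and
treats them by slc-trivial fibrations and variations of mixed Hodge
structure. For a cycle of rational curves, trivializations on the
components have to be glued. We have not been able to justify that step,
and the example in Remark \ref{gap} shows that the properties invoked
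there do not suffice. Monodromy of this kind is a known obstruction; see
\cite{BFMT}, where it is overcome when the boundary is effective on the
generic fibre. Theorem \ref{main} also follows from the existence of good
minimal models, obtained in 2026 by OpenAI \cite{O1}. The shortest account
we know is \cite{HJL}, which combines a proof of nonvanishing with an
extension theorem of Cao and P\u aun.

Our observation is that sections are needed only on the minimal log
canonical centres. They can be lifted from there, one dimension at a time
and without a minimal model, to a section vanishing on no centre (Theorem
\ref{key}). In Kodaira dimension two the initial sections exist by
\cite{CKP}, and Theorem \ref{main} follows at once. Thus we drop the
slc-trivial fibrations and the classification of curves from the first
proof, and nonvanishing and the existence of minimal models from the
second. The text is longer than \cite{Liu}, because we prove the extension
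theorem that we need. Apart from textbook material and \cite{BCHM}, we
use only the published results stated in Subsection \ref{quoted}.

The techniques are borrowed. The induction is Fujino's method of admissible
sections \cite{F00}. Proposition \ref{lelong} is a valuative form of the
theorem on Lelong numbers in \cite{O2}; its proof by extremal sections is
the method of \cite[Section 3]{CP}, attributed there to OpenAI.
Proposition \ref{ext} is a variant of the dlt extension theorem,
conjectured in \cite{DHP} and proved by Cao and P\u aun (see \cite{CP,HJL}).
Its proof combines Siu's induction, as in \cite{HM,P}, with ideas from
\cite{GM,CDM}. The use of ACC in Lemma \ref{mori} comes from \cite{DHP,G}.

The ground field is $\C$, divisors have rational coefficients, and the
terminology is that of \cite{KM}.

\section{Preliminaries}

We fix notation, state the quoted results, and prepare the tools for
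extending sections.

\subsection{Forms and residues}

An \emph{snc pair} $(Y,B)$ is a smooth connected projective variety with a
divisor $B=B^+-B^-$ whose support has simple normal crossings and whose
coefficients are at most one. Its \emph{strata} are $Y$ and the irreducible
components of the intersections of components of $B^{=1}$. A stratum $T$ is
an snc pair $(T,B_T)$ by adjunction. For an even $m>0$ with $mB$ integral, put
$$
\cH_m(Y)=H^0(Y,m(K_Y+B^+)).
$$
This is a space of rational $m$-canonical forms. As $m$ is even, there are
canonical residue maps $\cH_m(Y)\to\cH_m(T)$, written $s\mapsto s|_T$.

The letter $v$ always denotes the order along a prime divisor over $Y$.
We write $a(v)$ for its log discrepancy with respect to $Y$, and
$a(v,B)=a(v)-v(B)$. A birational map of pairs is \emph{crepant} if it
preserves every $a(v,B)$.

\begin{lem}\label{poles}
A form $s\in\cH_m(Y)$ has a pole of order at most
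$m\max\{0,1-a(v,B)\}$ along every $v$. Hence crepant birational maps
preserve $\cH_m$.
\end{lem}

\begin{proof}
The order is at most $m(1-a(v,B^+))$. If the centre of $v$ lies in a
component $F$ of $B^-$, then $a(v,B^+)\geq v(F)\geq1$, since $(Y,B^++F)$ is
lc. Otherwise $a(v,B^+)=a(v,B)$.
\end{proof}

Put $T[j]=(T,B_T)\times(\mathbb P^1,0+\infty)^j$. The elements of
$\cH_m(T[j])$ are the forms
$s[j]=s\otimes(dz_1/z_1\wedge\dots\wedge dz_j/z_j)^m$ with $s\in\cH_m(T)$.

\begin{lem}\label{toric}
Let $(Y',B')\to(Y,B)$ be a crepant birational morphism of snc pairs. Let $D$
be a component of $B'^{=1}$ whose image is the stratum $T$ of codimension
$j+1$. Then there is a crepant birational map $D\dashrightarrow T[j]$ under
which $s|_D=(s|_T)[j]$ for all $s\in\cH_m(Y)$.
\end{lem}

\begin{proof}
Being an lc place, $\ord_D$ is monomial in local equations $x_0,\dots,x_j$
of the components of $B^{=1}$ through $T$. A unimodular monomial change
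gives $z_0,\dots,z_j$ with $\ord_Dz_0=1$ and $\ord_Dz_i=0$ for $i>0$. Then
$\C(D)=\C(T)(z_1,\dots,z_j)$ and
$\bigwedge dx_i/x_i=\pm\bigwedge dz_i/z_i$. This proves the formula for
every rational section $s$ of $m(K_Y+B)$ regular at the generic point of
$T$. Take $s$ nonzero at that point. As sections of the log pluricanonical
bundles, $s|_D$ and $(s|_T)[j]$ both have as divisor the pullback of the
divisor of $s|_T$. So the map is crepant.
\end{proof}

\subsection{Quoted results}\label{quoted}

A \emph{weight} $\varphi$ on a divisor $M$ is the collection of local
potentials of a singular metric $e^{-\varphi}$. If $f$ is a section of
$K_Y+M$, then $|f|^2e^{-\varphi}$ is a measure. An effective divisor $D$ has
the plurisubharmonic (psh) weight $\varphi_D=\log|s_D|^2$. We write
$v(\varphi)$ for the generic Lelong number along $v$, normalized by
$v(\varphi_D)=v(D)$.

\begin{thm}\label{known}
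The following statements hold.
\begin{enumerate}
\item \cite[Theorem 1]{CKP} If $(Y,\Delta)$ is an snc pair, $\Delta\geq0$,
and $K_Y+\Delta$ is numerically equivalent to an effective divisor, then
$\kappa(K_Y+\Delta)\geq0$.
\item \cite[Theorem 3.9]{FG} If $(Y,B)$ is an snc pair with $B^{=1}=0$, then
the birational self-maps of $Y$ preserving $\cH_m(Y)$ act on it through a
finite group.
\item \cite[Theorems 1.1 and 1.5]{HMX} Fix the dimension and a DCC set of
coefficients. Then log canonical thresholds satisfy the ACC, and only
finitely many coefficients occur in projective lc pairs with
$K+\Delta\equiv0$.
\item \textup{(Koll\'ar; see \cite[Theorem 6.3]{F11})} Let $(Y,\Gamma)$ be a
klt snc pair, $h\colon Y\to Z$ a surjection of projective varieties, and
$M\sim_{\Q,Z}K_Y+\Gamma$ a Cartier divisor. Then $R^1h_*\cO_Y(M)$ is
torsion-free.
\item \cite[Theorem 5.5]{BFJ} Let $g$ be holomorphic and $\varphi$ psh. If
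there is $\varepsilon>0$ with $v(g)+a(v)\geq(1+\varepsilon)v(\varphi)$ for
all $v$, then $|g|^2e^{-\varphi}$ is locally integrable. Conversely, local
integrability implies $v(g)+a(v)\geq v(\varphi)$.
\item \cite[Proposition 3.12]{D16} Let $\Phi$ be a smooth psh function on a
Stein $n$-fold with a K\"ahler form $\omega$, and let $\lambda>0$. Every
$\db$-closed $(n,1)$-form $g\in L^2(e^{-\Phi})$ can be written as
$\db\xi+\zeta$ with
$$
\frac12\int|\xi|^2e^{-\Phi}+\frac1\lambda\int|\zeta|_\omega^2e^{-\Phi}
\leq\int|g|^2_{i\partial\db\Phi+\lambda\omega}\,e^{-\Phi}.
$$
The subscript indicates the metric used on $(0,1)$-forms.
\item \cite[Lemme 6.9]{D82} An equation $\db\xi=\zeta$ between locally $L^2$
forms which holds outside a proper analytic subset holds everywhere.
\end{enumerate}
\end{thm}

\subsection{Lifting lemma}

\begin{lem}\label{lift}
Let $(Y,S+\Gamma)$ be an snc pair, where $S$ is reduced and $\Gamma$ has
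coefficients in $[0,1)$. Let $\mathfrak a$ be the base ideal of a linear
system $|G|$ whose base locus contains no stratum. Let $c>0$ be rational,
and let $M$ be a Cartier divisor with $M-(K_Y+S+\Gamma+cG)$ ample. Then every
$\tau\in H^0(S,M)$ with $|\tau|=O(|\mathfrak a|^c)$ on $S$ extends to a
section $g\in H^0(Y,M)$ such that
$$
v(g)+a(v)\geq v(S+\Gamma)+c\,v(\mathfrak a)\quad\text{for all }v.
$$
\end{lem}

\begin{proof}
Take a log resolution $\pi\colon Y'\to Y$, isomorphic outside the base
locus, with $\mathfrak a\cO_{Y'}=\cO_{Y'}(-F)$. Write
$K_{Y'}+S'+\Gamma'=\pi^*(K_Y+S+\Gamma)$, where $S'$ is the strict transform
of $S$. The coefficients of $\Gamma'$ are less than one, so
$R=\lfloor\Gamma'+cF\rfloor\leq\lceil cF\rceil$. Hence $\pi^*\tau$ is a
section of $(\pi^*M-R)|_{S'}$. It extends to $Y'$ by Kawamata--Viehweg
vanishing, because $\pi^*M-R-S'$ is the sum of $K_{Y'}+\{\Gamma'+cF\}$ and a
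nef and big divisor. As $R^-$ is exceptional, the extension descends to a
section $g$ of $M$. Finally $S'+\Gamma'+cF-\ddiv\pi^*g$ is at most the lc
boundary $S'+\{\Gamma'+cF\}$, which gives the inequality.
\end{proof}

\subsection{An $L^2$ estimate and Lelong numbers}

Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on
$(-\infty,-1]$ and to $0$ on $[0,\infty)$.

\begin{lem}\label{L2}
Let $Y$ be smooth and projective, with a K\"ahler form $\omega$. Let
$\varphi_0,\varphi_1,\varphi_2$ be psh weights on a line bundle $M$, let
$0<\delta<1$, and put
$$
\psi=\varphi_1-\varphi_0,\qquad
\Phi=\delta\max\{\varphi_0,\varphi_1\}+(1-\delta)\varphi_2.
$$
Let $f$ be a smooth section of $K_Y+M$ for which
$$
I_1=\int_{-1\leq\psi\leq0}|f|^2e^{-\Phi}\quad\text{and}\quad
I_2=\int_{\psi\leq0}|\db f|_\omega^2e^{-\Phi}
$$
are finite. Then there are $\xi,\zeta$ with $\db(\chi(\psi)f-\xi)=\zeta$ and
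$$
\int|\xi|^2e^{-\Phi}\leq CI_1/\delta,\qquad
\int|\zeta|_\omega^2e^{-\Phi}\leq CI_2,
$$
where $C$ depends only on $\chi$.
\end{lem}

\begin{proof}
Choose an affine open set $U$ on which $M$ is trivial and $e^{-\Phi}$ is
locally integrable. On a Stein open set $U'\Subset U$, write each
$\varphi_i$ as a decreasing limit of smooth strictly psh functions
$\varphi_{i,\nu}$ defined near $\overline{U'}$. Put
$\psi_\nu=\varphi_{1,\nu}-\varphi_{0,\nu}$ and
$$
\Phi_\nu=\delta\log(e^{\varphi_{0,\nu}}+e^{\varphi_{1,\nu}})
+(1-\delta)\varphi_{2,\nu}.
$$
Then $\Phi_\nu$ decreases to a function between $\Phi$ and $\Phi+1$, and
$$
i\partial\db\Phi_\nu\geq
\delta\,\frac{e^{\psi_\nu}}{(1+e^{\psi_\nu})^2}\,
i\partial\psi_\nu\wedge\db\psi_\nu.
$$
Apply Theorem \ref{known}(6) to
$\db(\chi(\psi_\nu)f)=\chi'(\psi_\nu)\db\psi_\nu\wedge f+\chi(\psi_\nu)\db f$.
The right-hand side there is at most a constant times
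$\alpha_\nu+\beta_\nu/\lambda$, where
$$
\alpha_\nu=\frac1\nu+\frac1\delta\int_{U'}|\chi'(\psi_\nu)f|^2e^{-\Phi},
\qquad
\beta_\nu=\frac1\nu+\int_{U'}|\chi(\psi_\nu)\db f|_\omega^2e^{-\Phi}.
$$
With $\lambda=\beta_\nu/\alpha_\nu$ we get $\xi_\nu,\zeta_\nu$ whose squared
norms for $e^{-\Phi_\nu}$ are $O(\alpha_\nu)$ and $O(\beta_\nu)$. By
dominated convergence, $\lim\alpha_\nu=O(I_1/\delta)$ and
$\lim\beta_\nu\leq I_2$. Take weak limits, first as $\nu\to\infty$ and then
as $U'$ exhausts $U$. The resulting equation holds on $Y$ by Theorem
\ref{known}(7).
\end{proof}

For a big divisor $D$, let $\sigma_v(D)$ be the infimum of $v(D')$ over all
effective $D'\sim_\Q D$. For a pseudo-effective $D$, let $\sigma_v(D)$ be
the increasing limit of $\sigma_v(D+tA)$ as $t\downarrow0$, with $A$ ample.
The function $\sigma_v$ is finite, homogeneous and convex, and it vanishes
on nef divisors.

\begin{prop}\label{lelong}
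Let $(Y,\Delta)$ be an snc pair with $\Delta\geq0$, and put $L=K_Y+\Delta$
and $S=\Delta^{=1}$. Assume that $L-\varepsilon S$ is pseudo-effective for
some $\varepsilon>0$. If $\phi$ is a psh weight on $L$ with minimal
singularities, then $v(\phi)\leq\sigma_v(L)$ for all $v$.
\end{prop}

\begin{proof}
We may assume $S=0$. Indeed, that case gives
$v(\phi)\leq\sigma_v(L-\varepsilon S)+\varepsilon v(S)$ for all small
$\varepsilon>0$, and we let $\varepsilon\to0$ using convexity.

Suppose $v(\phi)>\sigma:=\sigma_v(L)$, and fix $c>0$ with
$c(v(\phi)-\sigma)>\sigma+a(v)$. Fix a smooth psh weight $\alpha$ on an ample
divisor $A$, and a smooth weight $\ell$ on $L$ for which
$\mu=e^{\ell-\varphi_\Delta}$ is a probability measure. They define
pointwise norms $\|\cdot\|$. Choose a sequence of nonzero sections
$f\in H^0(k(L+tA))$, with $kL$ and $ktA$ Cartier, such that $k\to\infty$,
$t\downarrow0$ and $v(f)/k\to\sigma$. We may assume that $f$ minimizes
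$\int\|F\|^{2/k}d\mu$ on the affine space
$$
\{F\in H^0(k(L+tA)) : v(F-f)>v(f)\},
$$
which does not contain $0$, and that the minimum is $1$.

Put $u=\frac1k\log\|f\|^2$. Then $\ell+t\alpha+u$ is psh and
$\int e^ud\mu=1$. By compactness of normalized quasi-psh functions, after
passing to a subsequence the functions $u$ are uniformly bounded above and
converge almost everywhere to some $u_\infty$ with $\ell+u_\infty$ psh.
Adding a constant to $\phi$, we may assume $w:=\phi-\ell\geq u_\infty+1$.
Then $\mu(u\geq w)\to0$.

Put $b=k-1-2c$ and $\rho=\varphi_\Delta+(k-1)\ell+kt\alpha$. For large $k$,
apply Lemma \ref{L2} to $f$, with $\delta=1/2$ and the psh weights
$$
\varphi_0=\rho+(k-1)u,\qquad \varphi_1=\varphi_2=\rho+bu+2cw
$$
on $k(L+tA)-K_Y$. Here $\psi=2c(w-u)$ and
$\Phi=\rho+bu+cw+c\max\{u,w\}$. On $\{\psi\geq-1\}$ we have
$|f|^2e^{-\Phi}\leq e^{u+1/2}\mu$. So $I_1=O(\mu(u\geq w))$, while $I_2=0$.
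Thus $F=\chi(\psi)f-\xi$ is holomorphic and $|F-f|^2e^{-\Phi}$ is
integrable. For large $k$ we have $v(f)/k<v(\phi)$, and Theorem
\ref{known}(5) gives
$$
v(F-f)\geq(k-1-c)\frac{v(f)}k+c\,v(\phi)-a(v)>v(f).
$$
On the other hand, $\Phi\leq\rho+bu+O(1)$ and $\chi(\psi)$ vanishes where
$u<w$. Hence $\int\|F\|^2e^{-bu}d\mu=O(\mu(u\geq w))<1$ for large $k$.
Jensen's inequality gives $\int e^{bu/(k-1)}d\mu\leq1$, so by H\"older's
inequality
$$
\int\|F\|^{2/k}d\mu\leq
\Bigl(\int\|F\|^2e^{-bu}d\mu\Bigr)^{\frac1k}
\Bigl(\int e^{\frac{bu}{k-1}}d\mu\Bigr)^{\frac{k-1}k}<1.
$$
This contradicts the choice of $f$.
\end{proof}

\section{On extension from the boundary}

For an snc pair $(Y,B)$ we now write
$$
\Delta=B^+,\quad E=B^-,\quad S=B^{=1},\quad N=K_Y+B,\quad L=K_Y+\Delta=N+E.
$$
If $L-\varepsilon S$ is pseudo-effective for some $\varepsilon>0$, forms
extend from $S$ by analysis. If not, sufficiently invariant forms extend
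by means of a Mori fibre space.

\begin{prop}\label{ext}
Assume that $N$ is nef and that $L-\varepsilon S$ is pseudo-effective for
some $\varepsilon>0$. Let $m$ be even with $mB$ integral. If
$\tau\in H^0(S,mL)$ vanishes identically on no stratum contained in $S$,
then $\tau$ extends to $Y$.
\end{prop}

\begin{proof}
Put $\Theta=\Delta-S$. Decreasing $\varepsilon$, we may assume that
$m\varepsilon<1$ and that $\Gamma_0=(1+\varepsilon)\Theta+\varepsilon mE$ has
coefficients less than one. Let $\phi$ be a psh weight on $L$ with minimal
singularities.

\smallskip\noindent\emph{Step 1: extension with an ample twist.}
Put $L_j=j(K_Y+S)+\lfloor j\Theta\rfloor$. Then
$L_{j+1}-L_j=K_Y+S+\Theta_j$, with $\Theta_j$ reduced and supported on
$\Theta$. Choose $A$ with $L_r+A$ very ample for $0\leq r<m$. We claim that,
for $j=km+r$ with $0\leq r<m$, every element of
$\tau^k\cdot H^0(Y,L_r+A)|_S$ extends to a section of $L_j+A$.

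This is clear for $j=0$. If it holds for $j$, then the base ideal
$\mathfrak a_j$ of $G=L_j+A$ satisfies $|\tau|^k=O(|\mathfrak a_j|)$ on $S$.
We have $G=H+kmE$, where $H=kmN+L_r+A$ is ample. For
$0<\delta'\ll\delta\ll1$, put $c=1-\delta$ and
$\Gamma=(1-\delta')\Theta_j+\delta kmE$. Then
$$
L_{j+1}+A-(K_Y+S+\Gamma+cG)=\delta H+\delta'\Theta_j
$$
is ample, and Lemma \ref{lift} proves the claim for $j+1$.

\smallskip\noindent\emph{Step 2: integrable local extensions.}
Choose $A'$ very ample with $A'-A-(K_Y+S+\Gamma_0)$ ample, and let
$b\in H^0(Y,A')$. Apply Lemma \ref{lift} with $\Gamma=\Gamma_0$, $G=kmL+A$
and $c=1/k$. By Step 1, $\tau b$ has an extension $g\in H^0(Y,mL+A')$ with
$$
v(g)+a(v)\geq v(S+\Gamma_0)+\sigma_v(mL+A/k)\quad\text{for all }v.
$$
As $k$ grows, such extensions form a decreasing sequence of nonempty
finite-dimensional affine spaces. So one $g$ works for all $k$. By
Proposition \ref{lelong} and the nefness of $N$, we have
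$v(\phi)\leq\sigma_v(L)\leq v(E)$. Therefore
$$
v(g)+a(v)\geq(1+\varepsilon)\,v(m\phi+\varphi_{\Delta-\varepsilon S})
\quad\text{for all }v.
$$
Let $b$ run through a basis of $H^0(Y,A')$. The quotients $f_i=g_i/b_i$ are
local extensions of $\tau$ on an open cover of $Y$, and Theorem
\ref{known}(5) gives
\begin{equation}\label{int}
|f_i|^2e^{-\varphi_\Delta-m\phi+\varepsilon\varphi_S}\in L^1_{\rm loc}.
\end{equation}

\smallskip\noindent\emph{Step 3: globalization.}
Put $\varphi_0=\varphi_\Delta+(m-1)\phi$, a psh weight on $mL-K_Y$. Locally,
$$
e^{-(m-1)\phi}\leq
e^{-m\phi+\varepsilon\varphi_S}+e^{-(m-1)\varepsilon\varphi_S}.
$$
Since $f_i-f_j$ vanishes on $S$ and $m\varepsilon<1$, this and \eqref{int}
show that $|f_i-f_j|^2e^{-\varphi_0}$ is locally integrable. Patch the
$f_i$ by a partition of unity to a smooth section $f$ of $mL$. Then
$\db f\in L^2(e^{-\varphi_0})$, and $\db f/s_S$ is a smooth closed form with
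values in $mL-S$. It suffices to write this form as $\db\beta$ with $\beta$
smooth, for then $f-s_S\beta$ is a holomorphic extension of $\tau$.

Take a psh weight $\phi'$ on $L-\varepsilon S$, normalized so that
$\phi_1=\phi'+\varepsilon\varphi_S\leq\phi$. For $t>1$, apply Lemma \ref{L2}
with
$$
\varphi_1=\varphi_\Delta+(m-2)\phi+\phi_1+t,\qquad
\varphi_2=\varphi_0,\qquad\delta=1/t.
$$
Then $\psi=\phi_1-\phi+t\leq t$, so $\varphi_0\leq\Phi\leq\varphi_0+1$. On
$\{\psi\geq-1\}$ the local function $\phi-\varepsilon\varphi_S$ is bounded
above, so $|f|^2e^{-\varphi_0}$ is integrable there by \eqref{int}. Hence
$I_1<\infty$, and $I_2\to0$ as $t\to\infty$. We obtain
$$
\db f=\db\bigl((1-\chi(\psi))f+\xi\bigr)+\zeta,
$$
where $(1-\chi(\psi))f+\xi\in L^2(e^{-\varphi_0})$ and $\zeta\to0$ in
$L^2(e^{-\varphi_0})$. Divide by $s_S$, using $\varphi_0\leq\varphi_S+O(1)$
and Theorem \ref{known}(7). Then $\db f/s_S$ is an $L^2$-limit of exact
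forms, for smooth metrics. It is thus orthogonal to the harmonic forms,
and so it is exact.
\end{proof}

Fix an snc pair $(V,B_V)$ with $K_V+B_V$ nef. Let $\mathcal C$ be the class
of snc pairs of dimension at most $\dim V$ that are crepant birational to
$T[j]$ for some stratum $T$ of $V$ and some $j\geq0$. Its members have nef
log canonical divisors and fall into finitely many crepant birational
classes. By Lemma \ref{toric}, their strata also belong to $\mathcal C$.

An \emph{admissible system in dimension $<d$} consists of an even $m$, with
$mB_V$ integral, and of nonzero forms $s_Y\in\cH_m(Y)$ for all
$Y\in\mathcal C$ of dimension $<d$, such that
\begin{itemize}
\item[(a)] $g^*s_{Y'}=s_Y$ for every crepant birational map
$g\colon Y\dashrightarrow Y'$;
\item[(b)] $s_Y|_T=s_T$ for every stratum $T$ of $Y$.
\end{itemize}
We may replace $m$ by a multiple, raising all forms to the same power.
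Given such a system and a pair $Y\in\mathcal C$ of dimension $d$, call
$s\in\cH_m(Y)$ \emph{compatible} if $s|_D=s_D$ for every component $D$ of
$S$. By (a) and (b) we have $s_{T[j]}=s_T[j]$. So Lemma \ref{toric}, applied
on a common resolution, shows that \emph{crepant birational maps preserve
compatibility}.

\begin{lem}\label{mori}
Given an admissible system in dimension $<d$ and $(Y,B)\in\mathcal C$ of
dimension $d$ with $S\neq0$, a compatible form exists after $m$ is replaced
by a multiple.
\end{lem}

\begin{proof}
By (b), the forms $s_D$ glue to a section of $mL|_S$ vanishing identically
on no stratum. By Proposition \ref{ext}, we may assume that
$L-\varepsilon S$ is pseudo-effective for no $\varepsilon>0$.

\smallskip\noindent\emph{Step 1: a Mori fibre space.}
Let $\varepsilon>0$ be small. Since $L-N\geq0$, the divisor
$L-\varepsilon S+3dmN+A$ is not pseudo-effective for a small general ample
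$A$. By \cite{BCHM}, a minimal model program for it ends with a Mori fibre
space $Y'\to Z$; primes denote transforms on $Y'$. Extremal rays have length
at most $2d$, and $mN$ is nef and Cartier. So, inductively, every step and
the final contraction are $N$-trivial. Thus $Y\dashrightarrow Y'$ is crepant
for $B$, the divisor $mN'$ is a pullback from $Z$, and
$(Y',\Delta'-\varepsilon S')$ is klt. Moreover, $S'$ is ample over $Z$ and
$$
K_{Y'}+\Delta'\equiv_ZE'\equiv_Z\varepsilon'S'
\quad\text{with }0\leq\varepsilon'<\varepsilon.
$$
If $\varepsilon$ is small enough, the first part of Theorem \ref{known}(3)
shows that $(Y',\Delta')$ is lc. The second part, applied to
$\Delta'-\varepsilon'S'$ on a general fibre, then shows that
$\varepsilon'=0$; otherwise we would get coefficients $1-\varepsilon'$
strictly increasing to $1$. So $E'\sim_{\Q,Z}0$, and $E'$ does not dominate
$Z$.

\smallskip\noindent\emph{Step 2: a relative good model.}
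Replace $Y$ by a crepant model that is a log resolution $p\colon Y\to Y'$.
Then $p^*(K_{Y'}+\Delta')=K_Y+\Gamma$, where $\Gamma=B+p^*E'$ has
coefficients at most one. Let $G$ be the sum of the $p$-exceptional prime
divisors with coefficient $\leq0$ in $\Gamma$. Put
$\Delta_1=\Delta+\frac12G$ and $E_1=E+\frac12G$. A section of
$m(K_Y+\Delta_1)$ pushes down to a section of $m(K_{Y'}+\Delta')$, so as a
form it has no pole along $G$. Hence
\begin{equation}\label{same}
H^0(Y,m(K_Y+\Delta_1))=\cH_m(Y).
\end{equation}
The support of $p^*S'$ contains $S$ and lies in that of $\Delta_1+p^*E'$,
and $p^*E'$ contains no component of $S$. Take a general ample
$H\sim_{\Q,Z}S'$ and $0<t'\ll t\ll1$. Then
$$
\Delta_1+t\,p^*E'+t'p^*(H-S')\sim_{\Q,Z}\Delta_1
$$
is a klt boundary, big over $Z$. By \cite{BCHM}, a $(K_Y+\Delta_1)$-minimal
model program over $Z$ ends with a dlt pair $(Y'',\Delta_1'')$ whose log
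canonical divisor is semi-ample over $Z$. After replacing $m$ by a multiple,
$m(K_{Y''}+\Delta''_1)$ is the pullback of a line bundle $M$ under a
contraction $Y''\to Z''$ over $Z$.

We have $K_Y+\Delta_1\sim_{\Q,Z}E_1$, and $E_1$ is $p$-exceptional over the
generic point of $Z$. So $Z''\to Z$ is birational. The program is crepant
for $B$, and it is an isomorphism on $Y\setminus\Supp E_1$, which meets
every stratum. Take a log resolution $\widehat Y\to Y$, isomorphic over
this open set, with a morphism $q\colon\widehat Y\to Y''$. Let
$h\colon\widehat Y\to Z''$ be the induced map, and write
$$
K_{\widehat Y}+\widehat S+\widehat\Gamma=q^*(K_{Y''}+\Delta_1''),
$$
with $\widehat S$ the strict transform of $S$. The coefficients of
$\widehat\Gamma$ are less than one, so $R=-\lfloor\widehat\Gamma\rfloor$ is
effective and $q$-exceptional.

\smallskip\noindent\emph{Step 3: descent.}
On the normal transform $D''\subset Y''$ of a component $D$ of $S$, the
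different of $\Delta_1''$ is effective and at least that of the transform
of $B$. By Lemma \ref{poles}, $s_D$ is a regular section of the pullback of
$M$ to $D''$. So the $s_D$ glue to a section $\tau\in H^0(\widehat S,h^*M)$.
By \eqref{same}, it suffices to show that $\tau$ comes from $H^0(Z'',M)$.
The cokernel of
$$
\cO_{Z''}=h_*\cO_{\widehat Y}(R)\hookrightarrow h_*\cO_{\widehat S}(R)
$$
embeds in $R^1h_*\cO_{\widehat Y}(R-\widehat S)$. This sheaf is torsion-free
by Theorem \ref{known}(4), because
$R-\widehat S\sim_{\Q,Z''}K_{\widehat Y}+\{\widehat\Gamma\}$. So we need only
descend $\tau$ over the generic point of $Z$.

This is automatic if $\widehat S$ meets a general fibre in a connected set.
That holds when $d-\dim Z\geq2$, by the relative ampleness of $S'$ and the
connectedness theorem \cite[Theorem 5.48]{KM} for $\widehat Y\to Y'$. In the
only remaining case, the general fibre of $(Y,B)$ is
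$(\mathbb P^1,0+\infty)$. The horizontal part $S^h$ of $S$ then has a
birational involution $\iota$ over $Z$. Take a rational section $\eta\neq0$
of $mN$ pulled back from $Z$. Since $dz/z$ has residues $\pm1$ and $m$ is
even, $\iota$ preserves the form $\eta|_{S^h}$. The divisor of this section
of $mN|_{S^h}$ is a pullback from $Z$, so $\iota$ is crepant. By (a), the
function $\tau/\eta$ on $S^h$ is $\iota$-invariant, and hence lies in
$\C(Z)$. As $\eta$ generates $h^*M$ over the generic point of $Z$, we are
done.
\end{proof}

\begin{thm}\label{key}
Let $(V,B_V)$ be an snc pair with $K_V+B_V$ nef. Assume that
$\kappa(K_T+B_T^+)\geq0$ for every minimal stratum $T$. Then, for some $m$,
there is a section of $m(K_V+B_V^+)$ that vanishes identically on no stratum.
\end{thm}

\begin{proof}
We construct an admissible system on all of $\mathcal C$ by induction on
the dimension $d$; the form $s_V$ is then the required section. There are
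finitely many crepant birational classes. So it suffices to find, for one
$Y$ in each class of dimension $d$ and some multiple of $m$, a nonzero
compatible form invariant under the group $\mathcal G$ of crepant
birational self-maps of $Y$.

If $S=0$, then $Y$ is crepant birational to a minimal stratum of $V$, so
$\cH_m(Y)\neq0$ for divisible $m$. By Theorem \ref{known}(2), $\mathcal G$
acts through a finite group. Take the product of the translates of a
nonzero form.

If $S\neq0$, the compatible forms are nonzero. By Lemma \ref{mori} they
make up a nonempty $\mathcal G$-stable affine space, with direction
$$
U=H^0(Y,mL-S)=\Bigl\{u\in\cH_m(Y):\int_Y|u|^{2/m}<\infty\Bigr\}.
$$
If $U=0$, its only point is invariant. Otherwise, for $s\in\cH_m(Y)$ put
$$
\nu(s)=\sup\Bigl\{\int_Y|s|^{1/m}|u|^{1/m} : u\in U,\
\int_Y|u|^{2/m}\leq1\Bigr\}.
$$
The $2m$-canonical form $su$ has poles of order less than $2m$ along an snc
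divisor. Hence $\nu$ lies between two positive constants on the unit sphere
of $\cH_m(Y)$. Since $\nu$ is homogeneous and $\mathcal G$-invariant, the
image of $\mathcal G$ in $\mathrm{GL}(\cH_m(Y))$ has compact closure.
Average a compatible form over this compact group.
\end{proof}

\begin{rem}\label{gap}
This remark is not used in the proof. In the proof of
\cite[Corollary 3.5]{Liu}, a sub slc pair $(S,B_S)$ maps by $g$ onto a cycle
$C$ of rational curves, with $K_S+B_S\sim_\Q g^*D$, $D\equiv0$ and
$g_*\cO_S(\lceil-B_S^{<1}\rceil)=\cO_C$. It induces an slc-trivial
fibration over each component of $C$. The trivializations of the moduli
parts are then glued to conclude that $D\sim_\Q0$. The following example
has all these properties, but $D$ is not torsion.

Let $E=\C/\mathbb Z[i]$. Divide $E\times\mathbb P^1$ by the involution
$(u,z)\mapsto(u+\frac{1+i}2,-z)$, and let $E_0,E_1,E_\infty$ be the images
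of $z=0$, $z=\pm1$, $z=\infty$. Blow up a point of $E_1$ to get a surface
$T$. The form $du\wedge dz/(z^3-z)$ has divisor $E_\infty-E_0-E_1$ on $T$,
and $h^0(T,E_\infty)=1$. We have $E_1=E$, and $E_0\simeq E$ by
multiplication by $1+i$. Under these identifications the residues are
$\pm du/2$ and $\pm du/(1+i)$.

Separate one node of $C$ to get a chain $\widetilde C$. Let $S$ be obtained
by gluing the fibres of $E\times\widetilde C$ over the two new points to
$E_0$ and $E_1$. The sum of $E_1$ and a fibre is ample on $T$ and has degree
one on both curves, so $S$ is projective if the gluing is adjusted by
translations. Let $g$ contract $T$ to the node, and put $B_S=-E_\infty$.
The fibrations over the components of $C$ are products and
$g_*\cO_S(E_\infty)=\cO_C$. But $K_S+B_S\sim g^*D$, where
$D\in\mathrm{Pic}^0(C)=\C^*$ has absolute value $2^{\pm1/2}$.

The example concerns the argument only; we do not claim that $S$ occurs in
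a fibration over a surface. Note that $h^0(T,2E_\infty)=2$. The proof below
uses, in \eqref{fixed}, a condition on arbitrarily large multiples of the
negative part of the boundary.
\end{rem}

\begin{proof}[Proof of the main theorem]
Take an effective $D_X\sim_\Q K_X+\Delta$. Choose a resolution
$\mu\colon V\to X$ on which the Iitaka fibration is a morphism
$f\colon V\to W$ to a smooth projective surface. By flattening, we may
assume that every divisor mapped by $f$ to a point is $\mu$-exceptional.
Let $D$ be the largest divisor on $W$ with $f^*D\leq\mu^*D_X$ over the
generic point of every curve. Inside $\C(W)$ we then have
$H^0(X,mD_X)=H^0(W,mD)=H^0(W,mP)$ for divisible $m$, where $P$ is the
positive part of the Zariski decomposition of $D$. The $\Q$-divisor $P$ is
nef and big. So the fixed part of $|mf^*P|$, divided by $m$, tends to zero,
and therefore $f^*P\leq\mu^*D_X$.

Write $K_V+B_0=\mu^*(K_X+\Delta)$ and put $B=B_0-(\mu^*D_X-f^*P)$. After
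further blow-ups, $(V,B)$ is an snc pair, and $N=K_V+B\sim_\Q f^*P$. Since
$B\leq B^+\leq B_0^+$ and $B_0^-$ is $\mu$-exceptional,
\begin{equation}\label{fixed}
H^0(V,mN)=H^0(V,m(N+B^-))=H^0(X,m(K_X+\Delta))
\end{equation}
for divisible $m$. By Lemma \ref{poles}, this persists on higher crepant
models. Finite generation can be checked on a Veronese subring, so it
suffices to show that $N$ is semi-ample.

Suppose it is not. After blowing up, we have $|mN|=|M|+F$ for some $m$,
where $M$ is free, $\Supp F\neq\emptyset$ is the stable base locus of $N$,
and $\Supp B\cup\Supp F$ has simple normal crossings. Let $t\geq0$ be the
largest number for which $B+tF$ has coefficients at most one. Put
$B_1=B+tF+H$, where $H\sim_\Q tM$ is general and effective with small
coefficients. Then $(V,B_1)$ is an snc pair, some component $F_0$ of $F$ is
a stratum, and
$$
K_V+B_1\sim_\Q(1+tm)f^*P,\qquad B_1^-\leq B^-.
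$$
For any stratum $T$, the image $f(T)$ is a point, a curve or $W$. As $P$ is
nef and big, $f^*P|_T$ is in each case numerically equivalent to an
effective divisor. So $\kappa(K_T+B_{1,T}^+)\geq0$ by Theorem
\ref{known}(1). Theorem \ref{key} now gives a section of a multiple of
$(1+tm)N+B_1^-$ that does not vanish on $F_0$. By \eqref{fixed}, a power of
it comes from a section of a multiple of $N$. This is impossible, since
$F_0$ lies in the stable base locus of $N$.
\end{proof}

\end{document}
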